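# Exact width and spreading of quantum dark solitons in the one-dimensional Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spreading of dark-soliton wave packets in the Lieb-Liniger gas is derived from the Bethe ansatz at every repulsive coupling. The variance of the density dip is the variance of a free quasiparticle plus a time-independent term, with an error smaller than any inverse power of the ring length $L$. This proves the width law hypothesised by Shamailov and Brand, extends it to general smooth superpositions, and gives a sharp uncertainty relation. The fundamental soliton width, previously a fit parameter, is calculated. Its square equals $A\ln L+B+o(1)$ with explicit $A>0$ and $B$. The formula explains the empirical strong-coupling law, supplies its velocity dependence, and shows that the width is not independent of the system size.

## I. Introduction

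Dark solitons of a one-dimensional Bose gas have long been associated with the one-hole, or yrast, eigenstates of the Lieb-Liniger model [1,2]. These eigenstates have uniform density, but a dip appears when particle positions are measured [3] or when different momenta are superposed [4].

Shamailov and Brand [5] studied Gaussian superpositions with momentum width $\Delta P$. Guided by bright solitons [6] and by numerical data, they hypothesised that the variance of the dip obeys

$$\Delta X^2(t)=\sigma_{\rm fs}^2+\frac{\hbar^2}{4\Delta P^2}+\frac{\Delta P^2t^2}{M^2}.\tag{1}$$

Here $M$ is the inertial mass and $\sigma_{\rm fs}$ is a fundamental soliton width, which they fitted for 100 atoms. They conjectured an uncertainty relation and left a Bethe-ansatz proof open. Later work related Gaussian superpositions to mean-field states [7]. Recently, Ref. [8] constructed multi-hole packets, analytically for impenetrable bosons and numerically otherwise. Reference [9] proposed a semiclassical description of the equal-weight superposition. To our knowledge, Eq. (1) has not been proved and $\sigma_{\rm fs}$ has not been calculated.

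The required matrix elements are given by Slavnov's formula [10]. Their leading large-volume behaviour is known [10,11], including anomalous powers of $L$ that reflect an orthogonality catastrophe [12]. Leading asymptotics do not determine a variance, however. On a ring, a relative error of order $L^{-2}$ in the lowest Fourier coefficients changes $\Delta X^2$ by an amount of order one.

In this work we instead continue the exact finite-size form factor to complex momenta. This gives the width law to all orders in $1/L$ (Theorem 1) and a formula for the fundamental width (Theorem 2).

## II. Yrast states with a movable hole

We set $\hbar=1$ and take the atomic mass to be $1/2$, so that

$$\hat H=-\sum_i\partial_{x_i}^2+2c\sum_{i<j}\delta(x_i-x_j).$$

The coupling $c>0$ and the density $n_0=N/L$ are fixed, $\gamma=c/n_0$, and $L$ is large. Define

$$\theta(u)=2\arctan\frac uc,\qquad K=\theta',\qquad \hat K\phi(u)=\int_{-Q}^{Q}K(u-v)\phi(v)\frac{dv}{2\pi}.$$

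The dressed charge $Z$ and the Fermi rapidity $Q$ solve $Z=1+\hat KZ$ and $\int_{-Q}^QZ=2\pi n_0$ [1,13]. The operator $\hat K$ has norm less than one. We write $z_\infty(u)=\int_0^uZ$.

Let $I_j=j-(N-1)/2$ for $j=0,\dots,N$. Omitting $I_a$ gives the yrast state $|P\rangle$ with the *allowed momentum* $P=2\pi(N-a)/L$. For $0\le x_1<\dots<x_N<L$, we take its wave function to be a positive multiple of

$$(-1)^a\sum_{\sigma\in S_N}\operatorname{sgn}\sigma\prod_{j<l}\big[c+i(k_{\sigma l}-k_{\sigma j})\big]\,e^{i\sum_jk_{\sigma j}x_j},$$

where $k_1<\dots<k_N$ are the rapidities. The factor $(-1)^a$ places the dip at the origin.

To make $P$ continuous, we keep all $N+1$ roots $\lambda_j$ and add a hole rapidity $\lambda_{\rm h}=h$ with negative weight. Let $\alpha$ run over $0,\dots,N,{\rm h}$, with $\epsilon_j=1$ and $\epsilon_{\rm h}=-1$. We impose

$$z(u;P)=Lu+\sum_\alpha\epsilon_\alpha\theta(u-\lambda_\alpha),\qquad z(\lambda_j;P)=2\pi I_j,\qquad P=\sum_\alpha\epsilon_\alpha\lambda_\alpha.\tag{2}$$

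The energy is $E(P)=\sum_\alpha\epsilon_\alpha\lambda_\alpha^2$ and the velocity is $v_{\rm s}=dE/dP$. The motion of the roots is described by

$$\nu_\alpha=\epsilon_\alpha\frac{d\lambda_\alpha}{dP},\qquad w(u;P)=-\partial_Pz=\sum_\alpha\nu_\alpha K(u-\lambda_\alpha),\qquad G(u;P)=\sum_\alpha\frac{\nu_\alpha}{u-\lambda_\alpha}.$$

Note that $\sum_\alpha\nu_\alpha=1$. Throughout, $J$ is a fixed compact subinterval of $(0,2\pi n_0)$.

**Lemma 1.** *On an $L$-independent complex neighbourhood $\Omega$ of $J$, Eqs. (2) have a holomorphic solution. It is real on $J$ and describes $|P\rangle$ at allowed momenta. Up to uniform errors $O(1/L)$,*

$$\lambda_j=z_\infty^{-1}(2\pi I_j/L),\qquad z/L=z_\infty,\qquad z_\infty(h)=\pi n_0-P,\qquad w=2\pi\varphi,$$

*and $\sum_\alpha\nu_\alpha\delta_{\lambda_\alpha}$ acts on analytic functions as the measure $\nu$, where*

$$\varphi(u)=\frac{K(u-h)}{2\pi Z(h)}+\hat K\varphi(u),\qquad d\nu=\frac{\delta_h}{Z(h)}+\varphi(u)\,1_{[-Q,Q]}\,du.\tag{3}$$

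*Proof.* Fix $h$ with $|\operatorname{Im}h|<c/4$. By a Riemann-sum estimate, the points $u_j=z_\infty^{-1}(2\pi I_j/L)$ solve $z(\lambda_j)/L=2\pi I_j/L$ up to $O(1/L)$ in the maximum norm. The Jacobian there is $1+\Lambda+O(1/L)$, where $\Lambda$ is the graph Laplacian with positive weights $K(u_j-u_l)/L$.

The maximum principle gives $\|(1+\Lambda)^{-1}\|_\infty\le1$, and the second derivatives of the equations are uniformly bounded. Newton's map with the fixed matrix $1+\Lambda$ is therefore a contraction on a ball of radius $O(1/L)$. Its fixed point is holomorphic in $h$ and real for real $h$.

Summing Eqs. (2) gives $z(h)=\pi(N+1)-LP$. Hence $P=\pi n_0-z_\infty(h)+O(1/L)$, which is invertible near $J$ because $Z\ge1$. At an allowed momentum, $z(h)=2\pi I_a$, and monotonicity of $z$ gives $h=\lambda_a$. These two roots cancel, and the others solve the Bethe equations, whose solution is unique [13].

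Differentiation gives

$$z'(\lambda_\alpha)\frac{d\lambda_\alpha}{dP}=w(\lambda_\alpha)-L\delta_{\alpha{\rm h}}.\tag{4}$$

Cauchy's estimates show that $w$ is bounded. Inserting Eq. (4) into the sum that defines $w$ gives Eq. (3) up to a Riemann-sum error $O(1/L)$. Inverting $1-\hat K$ completes the proof. ∎

The Neumann series shows that $\varphi>0$ on the real axis when $P$ is real.

## III. Quantum dark solitons

Consider the normalised state $|\Psi\rangle\propto\sum_PC(P)|P\rangle$, where $C$ is smooth, supported in $J$, and $\int|C|^2=1$. We allow $C$ to depend on $L$, provided that

$$|C^{(m)}|\le a_mL^{1+(1-\eta)m}\qquad(m=0,1,\dots)$$

for constants $a_m$ and some $0<\eta<1$. This includes every fixed smooth profile and packets as wide as $L^{1-\eta}$. We consider times $|t|\le L/(4v_*)$, where the constant $v_*$ bounds $|v_{\rm s}|$ on $J$.

Let $n(x,t)$ be the density and $n_{\rm bg}$ its background value, which is determined below. The moments of the dip are

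$$M_r=\int\chi(x/L)\,x^r\,[n(x,t)-n_{\rm bg}]\,dx,\qquad X=\frac{M_1}{M_0},\qquad\Delta X^2=\frac{M_2}{M_0}-X^2.$$

The smooth window $\chi$ is supported in $(-\frac12,\frac12)$ and equals one on $[-\frac13,\frac13]$. The results do not depend on its choice. The symbol $\simeq$ denotes equality up to $O(L^{-m})$ for every $m$.

## IV. Theory of the spreading

The dynamics follows from one property of the density form factor, which is proved in Sec. V.

**Lemma 2.** *For $\Omega$ and $\kappa>0$ small enough and independent of $L$, there is a symmetric holomorphic function $\ell(p,q)=O(\ln L)$ on $\{p,q\in\Omega,\ |p-q|<\kappa\}$. It is real for real arguments, and $f=-e^{\ell}$ satisfies*

$$f(p,q)=L\langle q|\hat\rho(0)|p\rangle$$

*at distinct allowed momenta. On the diagonal, exactly,*

$$N_{\rm d}(P)\equiv f(P,P)=\frac{dP}{dh}.\tag{5}$$

In particular, $N_{\rm d}=-Z(h)+O(1/L)$. Define

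$$g(P)=\partial_p\partial_q\ell\big|_{p=q=P},\qquad \sigma_{\rm fs}^2(P)=g-\tfrac14\partial_P^2\ln|N_{\rm d}|,\tag{6}$$

$$\bar N_{\rm d}=\int N_{\rm d}|C|^2dP,\qquad\psi=\sqrt{N_{\rm d}/\bar N_{\rm d}}\;C.$$

Averages and variances below refer to the normalised one-particle wave function $\psi(P)$, with $\hat x=i\partial_P$.

**Theorem 1.** *The background is $n_{\rm bg}=n_0-\bar N_{\rm d}/L$, and*

$$M_0\simeq\bar N_{\rm d},\qquad X\simeq\langle\hat x+tv_{\rm s}\rangle,\qquad\Delta X^2\simeq\langle g\rangle+\operatorname{Var}(\hat x+tv_{\rm s}).\tag{7}$$

*If the support of $C$ has diameter less than $\kappa/4$, the window can be omitted and the integrals taken over $[-L/2,L/2]$.*

*Proof.* Put $C_t=Ce^{-iEt}$. Poisson summation gives $(2\pi/L)\sum_P|C|^2\simeq1$, so

$$n(x,t)\simeq\frac{2\pi}{L}\sum_{p,q}C_t(p)\overline{C_t(q)}\,e^{i(p-q)x}\langle q|\hat\rho(0)|p\rangle.$$

Choose a smooth even cutoff $\omega(k)$ that equals one for $|k|\le\kappa/4$ and vanishes for $|k|\ge\kappa/2$. The terms weighted by $1-\omega(p-q)$ contain only wave numbers $|k|\ge\kappa/4$, and $|\langle q|\hat\rho(0)|p\rangle|\le n_0$. The Fourier transform of $x^r\chi(x/L)$ is $\simeq0$ at these wave numbers, so these terms do not contribute. They are absent if the support of $C$ has diameter less than $\kappa/4$.

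In the remaining terms,

$$\langle q|\hat\rho(0)|p\rangle=f(p,q)/L+\delta_{pq}\,[n_0-N_{\rm d}(p)/L].$$

The second part gives $n_{\rm bg}$. By Poisson summation, the first gives $\sum_{j,l\in\mathbb Z}\mathcal I(x+jL,x+lL)$, where

$$\mathcal I(x,y)=\frac1{2\pi}\iint\omega(p-q)f(p,q)\,C_t(p)\overline{C_t(q)}\,e^{ipx-iqy}\,dp\,dq.$$

By Lemma 2 and Cauchy's estimates, each derivative of $f$ is $O(L^{r_0})$, with $r_0$ independent of the order. For $|x|\ge L/3$, the phase $px-E(p)t$ has first derivative at least $|x|/4$ in modulus, and its higher derivatives are $O(L)$. Each integration by parts in $p$ therefore gains a factor $O(L^{1-\eta}/|x|)$. The same holds for $q$ and $y$.

Consequently all images with $(j,l)\ne(0,0)$ are negligible on $|x|\le L/2$. The moments $M_r$ are $\simeq$ those of $\mathcal I(x,x)$ on the whole line.

The symmetry of $\ell$ gives

$$f(P+\tfrac k2,P-\tfrac k2)=-\sqrt{N_{\rm d}(P+\tfrac k2)N_{\rm d}(P-\tfrac k2)}\;\big[1-\tfrac12gk^2+O(k^4)\big].$$

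With $\psi_t=\psi e^{-iEt}$, it follows that

$$\int\mathcal I(x,x)e^{-ikx}dx=\bar N_{\rm d}\Big[\langle\psi_t|e^{-ik\hat x}|\psi_t\rangle-\tfrac12\langle g\rangle k^2+O(k^3)\Big].$$

Comparing the coefficients of $k^0$, $k^1$ and $k^2$, and using $e^{iEt}\hat xe^{-iEt}=\hat x+tv_{\rm s}$, gives Eq. (7). ∎

**Gaussian packets.** Let $C\propto e^{-(P-P_0)^2/4\Delta P^2}$, with $P_0$ in the interior of $J$ and $L^{\eta-1}\le\Delta P=o[(\ln L)^{-1/2}]$. Truncating $C$ smoothly near $P_0$ changes the density by an amount $\simeq0$. Theorem 1 thus applies without a window.

Since $\psi$ is real, the term linear in $t$ vanishes. Integration by parts gives

$$\operatorname{Var}\hat x\simeq-\tfrac12\langle\partial_P^2\ln\psi\rangle=\frac1{4\Delta P^2}-\tfrac14\langle\partial_P^2\ln|N_{\rm d}|\rangle.$$

We obtain

$$\boxed{\;\Delta X^2(t)\simeq\langle\sigma_{\rm fs}^2\rangle+\frac1{4\Delta P^2}+t^2\operatorname{Var}v_{\rm s}\;}\tag{8}$$

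For fixed $\Delta P$ and a fixed smooth truncation, the same calculation has an additional error that is exponentially small in $\Delta P^{-2}$, uniformly in $L$.

Taylor expansion gives

$$\langle\sigma_{\rm fs}^2\rangle=\sigma_{\rm fs}^2(P_0)+O(\Delta P^2\ln L),\qquad\operatorname{Var}v_{\rm s}=\frac{\Delta P^2}{M^2}+O(\Delta P^4),$$

where $1/M=E''(P_0)$. This proves Eq. (1) with error bounds. It also identifies Eq. (6) as the width fitted in Ref. [5].

**Uncertainty relation.** Heisenberg's inequality for $\psi_t$ gives, for every packet and time in Theorem 1,

$$\big(\Delta X^2-\langle g\rangle\big)\operatorname{Var}P\ge\tfrac14-O(L^{-m})\quad\text{for every }m.\tag{9}$$

The bound is sharp. At $t=0$ it is attained, up to truncation, when $C$ is a Gaussian divided by $\sqrt{|N_{\rm d}|}$. The structure resembles the decomposition of the spread of a Wannier function [14], with $g$ in the role of the quantum metric.

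Now let $C$ be supported within a distance $\delta$ of $P_0$, and let $\Delta P^2$ be the variance of $|C|^2$. Then $\operatorname{Var}P=\Delta P^2[1+O(\delta)]$ and $\langle g\rangle=\sigma_{\rm fs}^2(P_0)+O(1+\delta\ln L)$. Hence

$$\Delta P^2\big[\Delta X^2-\sigma_{\rm fs}^2(P_0)\big]\ge\tfrac14-O(\delta+\delta^3\ln L).$$

This is the relation conjectured in Eq. (13) of the arXiv version of Ref. [5], where the inequality sign is printed in reverse.

## V. Yrast form factor

We now prove Lemma 2. Write $\lambda_\alpha=\lambda_\alpha(p)$ and $\mu_\alpha=\lambda_\alpha(q)$, with hole rapidities $h_p$ and $h_q$. Define

$$\mathcal R(u)=\prod_\alpha\Big(\frac{u-\mu_\alpha}{u-\lambda_\alpha}\Big)^{\epsilon_\alpha}=\exp\Big[-\int_p^qG(u;s)\,ds\Big],$$

$$W(u)=-i[\mathcal R(u+ic)-\mathcal R(u-ic)],\qquad\beta(u)=\frac12\int_p^qw(u;s)\,ds.\tag{10}$$

For real arguments, $W=2|\mathcal R(u+ic)|\sin\beta$. Choose a fixed thin loop $\Gamma$ around $[-Q,Q]$ in $|\operatorname{Im}u|<c/4$, such that $\varphi$ has no zero on or inside it. For small $\kappa$, the function $W/(q-p)=w+O(\kappa)$ has no zero there either.

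**Determinant formula.** Take distinct allowed momenta, with holes at $a$ and $b$. Until further notice, indices run over the $N$ occupied roots. Then

$$\mathcal R(u)=1-\sum_j\frac{r_j}{u-\lambda_j},\qquad\sum_jr_j=q-p,\qquad W(u)=\sum_jr_jK(u-\lambda_j).$$

Put $W_j=W(\lambda_j)$ and $K_{jl}=K(\lambda_j-\lambda_l)$. Slavnov's formula [10], as stated in Eqs. (2.8)–(2.14) of Ref. [15], gives the unnormalised matrix element as

$$\mathcal T\prod_jW_j\prod_{j,l}\frac{|\lambda_j-\lambda_l+ic|}{\mu_j-\lambda_l},\qquad\mathcal T=\frac{q-p}{W(u_*)}\det\Big[\delta_{jl}-\frac{r_j}{W_j}\big(K_{jl}-K(u_*-\lambda_l)\big)\Big].\tag{11}$$

Here $u_*$ is arbitrary. The Gaudin-Korepin squared norm is

$$c^N\prod_{j<l}\Big[1+\frac{c^2}{(\lambda_j-\lambda_l)^2}\Big]\det\big[\delta_{jl}z'(\lambda_j)-K_{jl}\big].$$

Our states carry the extra factor $(-1)^{a+b}$. The remaining phase depends only on $N$ and is fixed by the free-fermion value $f=-1$ at $c=\infty$.

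The matrix $\mathsf M_{jl}=\delta_{jl}-r_jK_{jl}/W_j$ has right null vector $(r_j)$ and left null vector $(W_j)$. Its adjugate is therefore proportional to $r_jW_l$. The determinant formula for a rank-one perturbation then gives, for any $i$,

$$\mathcal T=\frac c2\det\Big[\delta_{jl}+\frac{r_j}{W_j}\big(K(0)-K_{jl}\big)\Big]=\frac{(q-p)^2}{r_iW_i}\operatorname{cof}_{ii}\mathsf M.\tag{12}$$

Taking residues term by term in the Fredholm series identifies the first determinant in Eq. (12) with $\det_\Gamma(1+U)$, where

$$U(u,v)=\big[K(0)-K(u-v)\big]\frac{1-\mathcal R(v)}{2\pi i\,W(v)},\qquad u,v\in\Gamma.\tag{13}$$

**Restoring the holes.** From now on $j,l=0,\dots,N$. Put $\Pi_P(u)=\prod_j(u-\lambda_j(P))$ and $\zeta=z/2-\pi I_0$, so that $\zeta(\lambda_j)=\pi j$. Define

$$T(u;P)=-\partial_P\ln\frac{\Pi_P}{\sin\zeta}=\sum_j\frac{\nu_j}{u-\lambda_j}-\frac{w(u)}2\cot\zeta(u).$$

Its poles at the $\lambda_j$ cancel by Eq. (4). Deleting row $b$ and column $a$ of the Cauchy matrix $1/(\mu_j-\lambda_l)$ multiplies its determinant by $(-1)^{a+b}$ times

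$$\frac{\Pi_p(h_q)\Pi_q(h_p)}{(h_p-h_q)\Pi_p'(h_p)\Pi_q'(h_q)}=-\frac{4\sin\beta(h_p)\sin\beta(h_q)}{(h_p-h_q)z'(h_p;p)z'(h_q;q)}\,F_2,$$

with $F_2$ defined below. The Gaudin determinant equals $d(P)\prod_{j\ne a}z'(\lambda_j)$, where

$$d(P)=\det\big[\delta_{\alpha\alpha'}-K(\lambda_\alpha-\lambda_{\alpha'})\,\epsilon_{\alpha'}/z'(\lambda_{\alpha'})\big].$$

Dividing Eq. (11) by the norms now gives the exact factorisation

$$L\langle q|\hat\rho(0)|p\rangle=-\frac{F_1F_2F_3F_4}{\sqrt{\mathcal N(p)\mathcal N(q)}},\qquad\mathcal N=\frac{z'(h)\,d}{L},\tag{14}$$

with

$$F_1=\det\frac{2\sin\beta(\lambda_l)}{(\mu_j-\lambda_l)\sqrt{z'(\mu_j;q)z'(\lambda_l;p)}},\qquad\ln F_2=\int_p^q[T(h_q;s)-T(h_p;s)]\,ds,$$

$$\ln F_3=-\frac12\int_p^q\!\!\int_p^q\sum_{\alpha,\alpha'}\nu_\alpha(s)\nu_{\alpha'}(s')\,D\big(\lambda_\alpha(s)-\lambda_{\alpha'}(s')\big)\,ds\,ds',$$

$$F_4=\frac{c\sin\beta(h_q)}{h_p-h_q}\,{\det}_\Gamma(1+U),\qquad D(u)=\frac{u^2-c^2}{(u^2+c^2)^2}.\tag{15}$$

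The factor $F_3$ is the product of $|\lambda_j-\mu_l+ic|\,|\lambda_j-\lambda_l+ic|^{-1/2}|\mu_j-\mu_l+ic|^{-1/2}$ over occupied roots, written as the integral of its mixed derivative. Every factor is now defined for complex $p$ and $q$, with removable singularities at $p=q$.

**The diagonal.** At $p=q$ we have $F_1=F_2=F_3=1$ and $(1-\mathcal R)/W=G/w$. Apply Eq. (12) to the $N+2$ poles of $G$. This replaces $r$, $W$ and $q-p$ by $\nu$, $w$ and $1$. Choosing $i={\rm h}$ and using Eq. (4) gives

$$\mathcal T=\frac{d_+}{\nu_{\rm h}w(h)},\qquad F_4=\frac{d_+}{\nu_{\rm h}^2},\qquad d_+=\det\big[\delta_{jl}-K_{jl}/z'(\lambda_j)\big].$$

Cramer's rule applied to Eq. (4) gives $z'(h)\nu_{\rm h}=Ld_+/d$. The right side of Eq. (14) therefore equals $-1/\nu_{\rm h}=dP/dh$, which is Eq. (5).

**Bounds on $F_2$, $F_3$ and $F_4$.** By Lemma 1 and Hadamard's inequality, $F_3$, $F_4$ and $\mathcal N$ converge uniformly with error $O(1/L)$. Both $d$ and $d_+$ tend to $\det(1-\hat K)>0$. These factors thus have bounded holomorphic logarithms when $\kappa$ is small.

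For $F_2$, the residue theorem gives

$$T(u)=\oint\frac{dv}{2\pi i}\,\frac{w(v)\cot\zeta(v)}{2(u-v)}.$$

The contour is a rectangle of fixed small height around $u$ and the roots. It crosses the real axis where $\zeta(\,\cdot\,;\operatorname{Re}P)$ equals $-\pi/2$ and $(N+\frac12)\pi$. On it, $\cot\zeta=\mp i+O(e^{-c_1L|\operatorname{Im}v|})$ in the upper and lower half planes, with $c_1>0$. Therefore

$$T(u)={\rm PV}\!\int_{-Q}^Q\frac{\varphi(v)\,dv}{u-v}+O(1/L)\tag{16}$$

uniformly near $h(J)$, where the principal value is continued analytically. Hence $\ln F_2$ is bounded.

**Bound on $F_1$.** Cauchy's determinant formula gives

$$F_1=\prod_j\frac{2\sin\beta(\lambda_j)}{(\mu_j-\lambda_j)\sqrt{z'(\mu_j;q)z'(\lambda_j;p)}}\;\prod_{j<l}\Big[1+\frac{(\mu_j-\lambda_j)(\mu_l-\lambda_l)}{(\mu_l-\lambda_j)(\lambda_l-\mu_j)}\Big].\tag{17}$$

Put $\tau_j=\beta(\lambda_j)/\pi=O(\kappa)$. Then

$$z(\mu_j;q)-z(\lambda_l;q)=2\pi(j-l+\tau_l),\qquad\tau_l-\tau_j=O(|l-j|/L).$$

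The divided differences of $z/L$ are smooth and bounded away from zero. The single-index factors in Eq. (17) are therefore $[1+O(1/L)]\sin(\pi\tau_j)/(\pi\tau_j)$. With $m=l-j$, the pair factors are $1+O(\kappa^2/m^2)$, and more precisely

$$(1-\tau_j^2/m^2)^{-1}+O\big(1/(mL)\big).$$

Euler's product for the sine cancels the extensive parts and leaves

$$\ln F_1=\sum_j\sum_{m>N-j}\ln(1-\tau_j^2/m^2)+O(\ln L)=O(\ln L).$$

Finally, let $\ell$ be the symmetric part of $\ln\big[F_1F_2F_3F_4/\sqrt{\mathcal N(p)\mathcal N(q)}\big]$. At allowed momenta the matrix element is real and Hermitian, so symmetrising leaves it unchanged. It also leaves the diagonal value and the mixed derivative on the diagonal unchanged. This proves Lemma 2. ∎

## VI. Length scales

In the following statement, $h$ solves $z_\infty(h)=\pi n_0-P$ and $\varphi,\nu$ are given by Eq. (3). Integrals run over $[-Q,Q]$, and $\gamma_{\rm E}$ is Euler's constant.

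**Theorem 2.** *Uniformly for $P\in J$,*

$$\boxed{\;\sigma_{\rm fs}^2=A\ln\frac{QZ(Q)L}{\pi}+B+O\Big(\frac{\ln L}{L}\Big)\;}\tag{18}$$

*where $A=\varphi(Q)^2+\varphi(-Q)^2>0$ and $B=B_1+B_2+B_3+B_4-\frac14\partial_P^2\ln Z(h)$, with*

$$B_1=(1+\gamma_{\rm E})A+\frac12\iint\Big[\frac{\varphi(u)-\varphi(v)}{u-v}\Big]^2du\,dv+\sum_\pm\int\frac{\varphi(u)^2-\varphi(\pm Q)^2}{Q\mp u}\,du,$$

$$B_2=\frac2{Z(h)}\,\frac{d}{du}{\rm PV}\!\int\frac{\varphi(v)\,dv}{u-v}\bigg|_{u=h},\qquad B_3=\iint D(u-v)\,d\nu(u)\,d\nu(v),$$

$$B_4=\partial_p\partial_q\ln F_4\big|_{p=q=P}.$$

*Here $F_4$ is defined by Eqs. (10), (13) and (15), with $G(u)=\int d\nu(v)/(u-v)$ and $w=2\pi\varphi$.*

All terms are thus determined by the linear integral equations for $Z$ and $\varphi$.

*Proof.* The normalisations $\mathcal N$ do not contribute to the mixed derivative $g$. Uniform convergence of holomorphic functions passes to their derivatives. Equations (15) and (16) therefore give $B_2$, $B_3$ and $B_4$ with errors $O(1/L)$.

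For $F_1$, put $\varphi_j=w(\lambda_j)/2\pi$ and $\Delta_j=2\pi/z'(\lambda_j)$, so that $\nu_j=\varphi_j\Delta_j$ and $\tau_j=(q-p)\varphi_j+O((q-p)^2)$. Each single-index factor in Eq. (17) is the product of three terms:

- the function $\sin(\pi\tau_j)/(\pi\tau_j)$;
- a function of $p$ times a function of $q$;
- the divided difference of $z(\,\cdot\,;q)/L$ between $\mu_j$ and $\lambda_j$.

The logarithm of the last term has mixed derivative $O(L^{-2})$, since each derivative brings a factor $1/L$. The contribution of $F_1$ to $g$ is thus

$$g_1=\frac{\pi^2}3\sum_j\varphi_j^2-\sum_{j\ne l}\frac{\varphi_j\varphi_l\Delta_j\Delta_l}{(\lambda_j-\lambda_l)^2}+O(1/L).\tag{19}$$

Insert $2\varphi_j\varphi_l=\varphi_j^2+\varphi_l^2-(\varphi_j-\varphi_l)^2$. The squared difference gives a Riemann sum for the double integral in $B_1$. What remains is

$$\sum_j\varphi_j^2S_j,\qquad S_j=\frac{\pi^2}3-\sum_{l\ne j}\frac{\Delta_j\Delta_l}{(\lambda_j-\lambda_l)^2}.$$

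Define $\lambda(s)$ by $\zeta(\lambda(s))=\pi s$, and set $Q_-=\lambda(-\frac12)$ and $Q_+=\lambda(N+\frac12)$. The difference

$$\frac{\lambda'(j)\lambda'(s)}{[\lambda(j)-\lambda(s)]^2}-\frac1{(j-s)^2}$$

is $L^{-2}$ times a uniformly smooth function of $j/L$ and $s/L$. Its sum over integers $s\ne j$ therefore equals its integral over $[-\frac12,N+\frac12]$ up to $O(L^{-2})$. The integral is elementary and gives $S_j=S_j^-+S_j^++O(L^{-2})$, where

$$S_j^-=\frac{\Delta_j}{\lambda_j-Q_-}+\Big[\sum_{m>j}\frac1{m^2}-\frac1{j+1/2}\Big]$$

and $S_j^+$ is its mirror image at the other edge.

The bracket is $O((j+1)^{-3})$. Hence $\sum_j[\varphi_j^2-\varphi(-Q)^2]S_j^-$ gives the corresponding single integral in $B_1$, with error $O(\ln L/L)$. Also,

$$\sum_{j=0}^N\sum_{m>j}m^{-2}=\ln(N+1)+1+\gamma_{\rm E}+O(1/L),$$

$$\sum_{j=0}^N\Big[\frac{\Delta_j}{\lambda_j-Q_-}-\frac1{j+1/2}\Big]=\ln\frac{Q_+-Q_-}{(N+1)\lambda'(-\frac12)}+O(1/L).$$

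Since $\lambda'(-\frac12)=2\pi/[LZ(Q)]+O(L^{-2})$, we find

$$\sum_jS_j^-=\ln\frac{QZ(Q)L}{\pi}+1+\gamma_{\rm E}+O(1/L).$$

Adding the other edge and using Eq. (6) proves Eq. (18). ∎

**Strong coupling.** Expand $K(u)=2/c-2u^2/c^3+\dots$ at fixed $n_0$ and $P$. Up to $O(c^{-3})$,

$$Z=1+\frac2\gamma,\qquad\varphi=\frac1{\pi c},\qquad QZ=\pi n_0,\qquad\frac hQ=\tilde v\equiv1-\frac P{\pi n_0}.$$

To leading order, $\tilde v$ is the soliton velocity divided by the speed of sound. To the same accuracy $O(c^{-3})$,

$$A=\frac2{\pi^2c^2},\qquad B_1=(1+\gamma_{\rm E})A,\qquad B_2=\frac4{\pi^2n_0c\,(1-\tilde v^2)},\qquad B_3=-\frac1{c^2}.$$

The kernel $U$ is $O(c^{-2})$ and traceless, so its determinant is $1+O(c^{-4})$. With $k=q-p$,

$$\beta(h_q)=\frac kc\Big[1-\frac{k^2}{3c^2}+O(c^{-3})\Big].$$

Thus $\ln F_4={\rm const}-k^2/2c^2+O(c^{-3})$, and $B_4$ cancels $B_3$ at this order. The first two terms of Eq. (18) become

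$$(\pi n_0\sigma_{\rm fs})^2=\frac4{\gamma(1-\tilde v^2)}+\frac{2(\ln N+1+\gamma_{\rm E})}{\gamma^2}+O(\gamma^{-3}\ln N).\tag{20}$$

The healing length $\xi$ of Ref. [5] tends to $1/(\pi n_0)$. At $\tilde v=0$, the leading term is therefore $\sigma_{\rm fs}/\xi=2/\sqrt\gamma$. This is precisely the law read off from numerical data in Ref. [5], and it provides an independent check.

That work also suggested that $\sigma_{\rm fs}$ depends only on $N_{\rm d}$ and $c$. Equation (20) shows that this is only approximate. The width depends on velocity at leading order, whereas $N_{\rm d}=-1-2/\gamma+O(\gamma^{-3})$ does not.

**Depletion and phase step.** The coefficient $A$ can be expressed through the collective charges of mobile-impurity theory [16]. Define the phase step by $P=\frac12N_{\rm d}v_{\rm s}+n_0\Delta\phi$, as in Ref. [5], and let $y=u+\hat Ky$. In the thermodynamic limit, symmetry of the resolvent of $\hat K$ gives $v_{\rm s}=2y(h)/Z(h)$, so $n_0\Delta\phi=P+y(h)$. Differentiating the equations for $Z$ and $y$ and integrating by parts gives

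$$\partial_PN_{\rm d}=-Z(Q)[\varphi(Q)-\varphi(-Q)],\qquad n_0\,\partial_P\Delta\phi=y(Q)[\varphi(Q)+\varphi(-Q)].$$

We use the standard identities $Z(Q)^2=K_{\rm L}$ and $y(Q)Z(Q)=\pi n_0$ [13], where $K_{\rm L}$ is the Luttinger parameter. They yield

$$A=\frac{(\partial_PN_{\rm d})^2}{2K_{\rm L}}+\frac{K_{\rm L}(\partial_P\Delta\phi)^2}{2\pi^2}.\tag{21}$$

As an estimate, inserting the Gross-Pitaevskii values for a black soliton gives $A/\sigma_{\rm GP}^2\approx3\sqrt\gamma/(2\pi^3)$, where $\sigma_{\rm GP}^2=\pi^2/(12\gamma n_0^2)$. The logarithm is then a small correction at weak coupling and moderate size, consistent with the data of Ref. [5].

**Phonons.** The logarithm comes from the Fermi points, so the width should respond to soft excitations there. Shift the outermost quantum numbers outwards by the rows of two fixed Young diagrams $Y_\pm$. This costs an energy $O(1/L)$.

Only finitely many quantum numbers have changed, by bounded amounts. Lemma 1 still holds, $T$ changes by $O(1/L)$, and the bound on $F_1$ holds with $m=I_l-I_j$. Theorem 1 therefore applies to this band as well. The only change of order one in $\sigma_{\rm fs}^2$ arises in the pair sum of Eq. (19). A pair at distance $m$ that involves a root near $\pm Q$ has weight $\varphi(\pm Q)^2/m^2+O(1/(mL))$.

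The boxes of $Y_+$ with hook length $m$ correspond to pairs of an empty site $I$ and an occupied site $I+m$ [17]. The number of pairs with $I$ occupied and $I+m$ empty is larger by $m$. The number of occupied pairs at distance $m$ consequently drops by the number of such boxes. The other edge is symmetric, and we obtain

$$\sigma_{\rm fs}^2(Y_+,Y_-)=\sigma_{\rm fs}^2+2\sum_\pm\varphi(\pm Q)^2\sum_{\square\in Y_\pm}\frac1{{\rm hook}(\square)^2}+O\Big(\frac{\ln L}L\Big).\tag{22}$$

Among these bands, the yrast band has the smallest fundamental width. Even a single phonon in the lowest mode increases $\sigma_{\rm fs}^2$ by a finite amount.

## VII. Conclusions

The quasiparticle picture of Ref. [5] holds for the first two moments of the density dip to all orders in $1/L$. The correct one-particle wave function is the superposition amplitude weighted by $\sqrt{|N_{\rm d}|}$. Equations (7)–(9) establish the hypothesised width law and the uncertainty relation, and Eq. (18) removes the last fit parameter. The fundamental width is constant in time, but at every finite coupling it depends on the ring length and on the phonon content.

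The estimates hold at fixed $c>0$ and away from the ends of the yrast band. They are not uniform as $c\to0$, and we have not proved that $B$ approaches the Gross-Pitaevskii value in that limit. It also remains open whether a momentum-dependent admixture of phonons can remove the logarithm.

## References

1. E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963); E. H. Lieb, *ibid.* **130**, 1616 (1963).
2. P. P. Kulish, S. V. Manakov and L. D. Faddeev, Theor. Math. Phys. **28**, 615 (1976); M. Ishikawa and H. Takayama, J. Phys. Soc. Jpn. **49**, 1242 (1980).
3. A. Syrwid and K. Sacha, Phys. Rev. A **92**, 032110 (2015).
4. J. Sato, R. Kanamoto, E. Kaminishi and T. Deguchi, Phys. Rev. Lett. **108**, 110401 (2012); New J. Phys. **18**, 075008 (2016).
5. S. S. Shamailov and J. Brand, Phys. Rev. A **99**, 043632 (2019); arXiv:1805.07856.
6. Y. Lai and H. A. Haus, Phys. Rev. A **40**, 854 (1989); J. G. Cosme, C. Weiss and J. Brand, Phys. Rev. A **94**, 043603 (2016).
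7. E. Kaminishi, T. Mori and S. Miyashita, arXiv:1811.00211.
8. A. Sarvi, C. Vianello and J.-S. Caux, arXiv:2610.04492.
9. K. Kaneko, K. Motegi and J. Sato, arXiv:2611.25343.
10. N. A. Slavnov, Theor. Math. Phys. **79**, 502 (1989); **82**, 273 (1990).
11. N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov and V. Terras, arXiv:1003.4557; A. Shashi, M. Panfil, J.-S. Caux and A. Imambekov, arXiv:1010.2268.
12. M. Khodas, A. Kamenev and L. I. Glazman, arXiv:0710.2910.
13. V. E. Korepin, N. M. Bogoliubov and A. G. Izergin, *Quantum Inverse Scattering Method and Correlation Functions* (Cambridge University Press, 1993).
14. N. Marzari and D. Vanderbilt, Phys. Rev. B **56**, 12847 (1997).
15. J. De Nardis and M. Panfil, arXiv:1411.4537.
16. M. Schecter, D. M. Gangardt and A. Kamenev, arXiv:1105.6136; A. S. Campbell and D. M. Gangardt, arXiv:1701.00810.
17. I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford University Press, 1995), Sec. I.1.
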